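\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{A short proof of Huneau's expansion for the vacuum constraint equations with a translational space-like Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\q}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wht}[1]{\widetilde{#1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Db}{\overline{D}}

\begin{document}

\maketitle

\begin{abstract}
Huneau constructed small asymptotically flat solutions of the vacuum constraint equations with a translational space-like Killing field, with an expansion at infinity that displays their deficit angle, linear momentum, center of mass and angular momentum. We give a short proof of her theorem. The expansion is written from the outset around the unknown center of mass, so that the cancellations reduce to two identities in polar coordinates. A quadratic bound and the Schauder--Tychonoff theorem then produce the solution, with no estimate on differences. The proof needs one derivative less on the leading angular profile. We also correct the normalization of the center in the original statement.
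\end{abstract}

\section{Introduction}

Initial data for the Einstein equations are subject to an underdetermined elliptic system, the constraint equations. If a vacuum space-time is invariant under a space-like translation, this system descends to a surface. On a compact surface of genus at least two one may take the mean curvature constant, and the equations then decouple. This is the setting of Choquet-Bruhat and Moncrief \cite{CBM}.

On $\m R^2$ two new features appear. Rotationally symmetric solutions \cite{Beck,ABS} are asymptotic to cones, and the Poisson equation has decaying solutions only under moment conditions. Huneau \cite{H1} solved the constraints for small data without rotational symmetry, by adjusting the mean curvature at infinity. For data with faster decay she obtained in \cite{H2} the next order of the expansion, which contains the center of mass and the angular momentum. These constructions supply the initial data for her stability theorems \cite{H3,H4}.

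Our aim is to reprove the theorem of \cite{H2} by a much shorter argument. Apart from textbook facts, we rely only on McOwen's theorem for the flat Laplacian and on the Schauder--Tychonoff theorem. One normalization in the statement has to be corrected, as explained in Remark \ref{rk:statement}.

\subsection{Reduction of the Einstein equations}

A metric on $\m R^{1+2}\times\m R$ which does not depend on the last coordinate $x^3$ takes the form
$$e^{-2\gamma}\mathbf g+e^{2\gamma}(dx^3+\q A_\nu dx^\nu)^2,$$
with $\mathbf g$ Lorentzian on $\m R^{1+2}$. In vacuum, $d\q A$ is encoded by a twist potential $\omega$. The pair $u=(\gamma,\omega)$ is a wave map into the hyperbolic plane with metric $2d\gamma^2+\frac12e^{-4\gamma}d\omega^2$, and the Ricci tensor of $\mathbf g$ equals $du.du$, where the dot is the scalar product of the target. We refer to \cite{CB} for this reduction.

\subsection{Constraint equations}

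Write the metric of the initial surface as $e^{2\lambda}(dx_1^2+dx_2^2)$ and its second fundamental form as $e^{\lambda}(H+\frac12\tau I)$, with $H$ symmetric and traceless. Let $\dot u$ be $e^\lambda$ times the unit normal derivative of $u$. In these variables, which are those of \cite{H1,H2}, the constraints read
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_i H_{ij}+H_{ij}\partial_i\lambda=-\dot u.\partial_j u+\frac12\partial_j\tau-\frac12\tau\partial_j\lambda,\\[3pt]
\Delta\lambda+\frac12\dot u^2+\frac12|\nabla u|^2+\frac12|H|^2-\frac14\tau^2=0,
\end{array}\right.
\end{equation}
with $\Delta=\partial_1^2+\partial_2^2$. The first line is the momentum constraint and the second is the Lichnerowicz equation.

To our knowledge, \cite{H2} contains the only earlier proof of the theorem below. The later works \cite{HL,Tou} treat the case $\tau=0$ and stop at the logarithmic term of $\lambda$. The argument of \cite{H2} is a contraction in polar coordinates about the origin. There $\lambda$ has a dipole term, and matching correctors must be added to $H$ and $\tau$. The momentum constraint is conjugated by $e^\lambda$, so the weights vary along the iteration. Three parameters are found from a coupled system, difference estimates are proved for every unknown, and the dipole is finally removed by a change of coordinates. None of these steps is needed here. We iterate on the two nonlinear error terms, and read off all the parameters, including the center, as explicit moments.

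Several ingredients are borrowed. The form of the solution, the cancellations it produces, and the use of moment conditions to fix its parameters are due to Huneau \cite{H1,H2}. The complex form of the momentum constraint is classical; see \cite[Section 3.4]{CCQW}. Letting the center of mass move in order to remove a cokernel is familiar from the gluing constructions of Corvino and Schoen \cite{Cor,CS}. Schauder's theorem was applied to the coupled constraints on compact manifolds by Holst, Nagy and Tsogtgerel \cite{HNT} and by Maxwell \cite{Max}. Coudray and Gicquaud \cite{CG} recently replaced it there by a contraction, and gained a uniqueness statement. We go the opposite way, since the theorem of \cite{H2} asserts only existence.

\section{Preliminaries}

\subsection{Weighted Sobolev spaces}

We fix $-1<\delta<0$ and a smooth cutoff $\chi(r)$ with values in $[0,1]$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. We set $\jx=(1+|x|^2)^{1/2}$ and identify $x\in\m R^2$ with $z=x_1+ix_2$. Integrals with no indicated measure are over $\m R^2$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $\delta$, on $\chi$, on the function $\Psi$ of Theorem \ref{main}, and on the constants in the hypotheses of the statement at hand. They never depend on $\ep$.

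\begin{df}
For $m\in\m N$ and $s\in\m R$, the space $H^m_s$ is the closure of $C_0^\infty(\m R^2)$ in the norm $\sum_{|\beta|\le m}\|\jx^{s+|\beta|}\partial^\beta v\|_{L^2}$. Symmetric traceless $2$-tensors with entries in $H^m_s$ form the space $\q H^m_s$. We abbreviate $\|\cdot\|=\|\cdot\|_{H^0_{\delta+3}}$.
\end{df}

Since $\delta>-1$, the Cauchy--Schwarz inequality and the embedding $H^2(\m R^2)\subset L^\infty$ give
\begin{equation}\label{basic}
\int\jx|f|\lesssim\|f\|,\qquad \|v\|_{L^\infty}\lesssim\|v\|_{H^2_{\delta+1}}.
\end{equation}
We need two product estimates. The second is a variant of \cite[Lemma 2.6]{H2}.

\begin{lm}\label{product}
Let $(r,\theta)$ be polar coordinates about a point $a$ with $|a|\lesssim1$. For $v\in H^1_{\delta+2}$ and $\phi\in L^2(\m S^1)$,
$$\|v^2\|\lesssim\|v\|_{H^1_{\delta+2}}^2,\qquad
\|\phi(\theta)\jx^{-1}v\|\lesssim\|\phi\|_{L^2(\m S^1)}\|v\|_{H^1_{\delta+2}}.$$
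\end{lm}

\begin{proof}
The function $w=\jx^{\delta+2}v$ satisfies $\|w\|_{L^2}+\|\jx\nabla w\|_{L^2}\lesssim\|v\|_{H^1_{\delta+2}}$. As $\delta+3\le2\delta+4$, we have $\|v^2\|\le\|w\|_{L^4}^2$, and the first bound follows from $H^1(\m R^2)\subset L^4$. For the second, $W^{1,2}(\m S^1)\subset L^\infty$ and $|\partial_\theta w|\lesssim\jx|\nabla w|$ give
$$\int|\phi(\theta)w|^2\le\|\phi\|_{L^2}^2\int_0^\infty\sup_\theta|w|^2\,r\,dr
\lesssim\|\phi\|_{L^2}^2\int\left(|w|^2+\jx^2|\nabla w|^2\right).\qedhere$$
\end{proof}

\subsection{Behavior of the Laplace operator in weighted Sobolev spaces}

\begin{thm}[McOwen {\cite[Theorem 0]{McO}}]\label{mcowen}
The Laplacian is an isomorphism from $H^2_{\delta+1}$ onto the closed subspace of those $f\in H^0_{\delta+3}$ for which $\int f=\int x_1f=\int x_2f=0$.
\end{thm}

We write $\Delta^{-1}$ for the inverse. For $a\in\m C$, let $\ell_a=\chi(|z-a|)\ln|z-a|$. The first corollary says that a potential has no dipole term when it is expanded about the center of mass of its source.

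\begin{cor}\label{poisson}
Let $q\in H^0_{\delta+3}$ be real with $\int q\neq0$, and set
$$\alpha=\frac1{2\pi}\int q,\qquad a=\frac1{2\pi\alpha}\int zq.$$
Then $\wht\lambda=\Delta^{-1}(\alpha\Delta\ell_a-q)$ is well defined, and $\lambda=-\alpha\ell_a+\wht\lambda$ solves $\Delta\lambda=-q$. If $|a|\lesssim1$, then $\|\wht\lambda\|_{H^2_{\delta+1}}\lesssim\|q\|$.
\end{cor}

\begin{proof}
The function $\Delta\ell_a$ is smooth, supported in $|z-a|\le2$, radial about $a$, and has integral $2\pi$. Hence $\alpha\Delta\ell_a-q$ has zero integral against $1$, $x_1$ and $x_2$. Apply Theorem \ref{mcowen} and \eqref{basic}.
\end{proof}

Set $D=\partial_1-i\partial_2$ and $\Db=\partial_1+i\partial_2$. Then $D\Db=\Delta$, $Dz=\Db\bar z=2$ and $D\bar z=0$.

\begin{cor}\label{cauchy}
There is a bounded linear map $S$, from the space of complex $G\in H^0_{\delta+3}$ with $\int G=\int\bar zG=0$ into $H^1_{\delta+2}$, such that $DSG=G$.
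\end{cor}

\begin{proof}
Fix $\varphi\in C_0^\infty$ with $\int\varphi=1$. Then $\int D\varphi=\int\bar zD\varphi=0$ and $\int zD\varphi=-2$. With $m=\frac12\int zG$, the function $G+mD\varphi$ therefore has zero integral against $1$, $z$ and $\bar z$. Take $SG=\Db\Delta^{-1}(G+mD\varphi)-m\varphi$.
\end{proof}

\section{Main result and outline of the proof}

\subsection{Main result}

The expansion involves the matrices
$$M_\theta=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},\qquad
N_\theta=\begin{pmatrix}-\sin2\theta&\cos2\theta\\ \cos2\theta&\sin2\theta\end{pmatrix}.$$

\begin{thm}\label{main}
Fix $-1<\delta<0$ and $\Psi\in H^1_{\delta+2}$ with $\int\Psi=2\pi$. Consider data $\dot u,\nabla u$ with $\ep=\int(\dot u^2+|\nabla u|^2)>0$, and functions $\wht b,B$ on $\m S^1$, such that
$$\|\dot u^2\|_{H^0_{\delta+3}}+\||\nabla u|^2\|_{H^0_{\delta+3}}+\|\wht b\|_{L^2}\lesssim\ep,\qquad\|B\|_{W^{1,2}}\lesssim\ep^2,$$
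\begin{equation}\label{orth}
\int_{\m S^1}\wht b\cos\theta\,d\theta=\int_{\m S^1}\wht b\sin\theta\,d\theta=0.
\end{equation}
For $\ep$ small enough, there are real numbers $\alpha>0$, $\rho,\eta,A,J,c_1,c_2$, a function $\wht\lambda\in H^2_{\delta+1}$ and a tensor $\wht H\in\q H^1_{\delta+2}$ with the following property. Let $(r,\theta)$ be polar coordinates about the point $(c_1,c_2)/\alpha$, and let $b(\theta)=\wht b(\theta)+\rho\cos(\theta-\eta)$. Then
\begin{align*}
\lambda&=-\alpha\chi(r)\ln r+\wht\lambda,\\
H&=-b(\theta)\frac{\chi(r)}{2r}M_\theta+e^{-\lambda}\frac{\chi(r)}{r^2}\left(\big(J-(1-\alpha)B(\theta)\big)N_\theta-\frac{B'(\theta)}2M_\theta\right)+\wht H,\\
\tau&=b(\theta)\frac{\chi(r)}r+e^{-\lambda}B'(\theta)\frac{\chi(r)}{r^2}+A\Psi
\end{align*}
solve \eqref{sys} in the sense of distributions. The parameters satisfy
\begin{align*}
\alpha&=\frac1{4\pi}\int\left(\dot u^2+|\nabla u|^2\right)+O(\ep^2),\\
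(\rho\cos\eta,\rho\sin\eta)&=\frac1\pi\int(\dot u.\partial_1u,\ \dot u.\partial_2u)+O(\ep^2),\\
c_j&=\frac1{4\pi}\int x_j\left(\dot u^2+|\nabla u|^2\right)+O(\ep^2),\qquad j=1,2,\\
J&=-\frac1{2\pi}\int\dot u.(x_1\partial_2u-x_2\partial_1u)+\frac\rho{2\alpha}(c_1\sin\eta-c_2\cos\eta)+O(\ep^2),\\
A&=-\frac1{2\pi}\int r\dot u.\partial_ru+\frac1{2\pi}\int_1^2r\chi'(r)\,dr\int_{\m S^1}\wht b\,d\theta+O(\ep^2),
\end{align*}
and the remainders satisfy
$$\|\wht\lambda\|_{H^2_{\delta+1}}+\|A\Psi\|_{H^1_{\delta+2}}+\|\wht H\|_{\q H^1_{\delta+2}}\lesssim\ep.$$
\end{thm}

\begin{rk}\label{rk:statement}
This is \cite[Theorem 3.1]{H2}, with two changes. First, $\wht b\in L^2$ replaces $\wht b\in W^{1,2}$. Second, the arXiv version of \cite{H2} places the pole of the coordinates at $(c_1,c_2)$. It must be $(c_1,c_2)/\alpha$: the factor $1/\alpha$ does occur in the change of variables of \cite[Section 3.2]{H2}, and Remark \ref{rk:forced} shows that the statement is false without it. We have also written $A\Psi$ for the remainder called $\wht\tau$ there, and spelled out the angular derivative in $J$, which is taken about the origin.
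\end{rk}

\subsection{Outline of the proof}

\paragraph{Complex form of the equations}
Set
$$h=H_{11}+iH_{12},\qquad\mu=\tfrac12(\dot u^2+|\nabla u|^2),\qquad p=\dot u.\partial_1u+i\,\dot u.\partial_2u.$$
We have $|p|\le\mu$, $\|\mu\|\lesssim\ep$ and $\int\mu=\ep/2$. Adding the momentum constraint for $j=1$ to $i$ times that for $j=2$, we see that \eqref{sys} is equivalent to
\begin{equation}\label{csys}
P(h,\tau)=-p,\qquad\Delta\lambda=-\mu-Q,
\end{equation}
where
$$P(h,\tau)=Dh+hD\lambda-\tfrac12\Db\tau+\tfrac12\tau\Db\lambda,\qquad Q=|h|^2-\tfrac14\tau^2.$$
The matrices $M_\theta$ and $N_\theta$ correspond to $e^{2i\theta}$ and $ie^{2i\theta}$. Writing $z-a=re^{i\theta}$ and $\zeta=\rho e^{i\eta}$, we therefore look for
\begin{equation}\label{ansatz}
\lambda=-\alpha\ell_a+\wht\lambda,\qquad h=e^{2i\theta}\left(-\frac\sigma2+i\kappa\right)+\wht h,\qquad\tau=\sigma+A\Psi,
\end{equation}
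where $b=\wht b+\operatorname{Re}(\zeta e^{-i\theta})$ and $\sigma,\kappa$ are the real functions
$$\sigma=\chi\left(\frac br+\frac{e^{-\lambda}B'}{r^2}\right),\qquad\kappa=\frac{\chi e^{-\lambda}}{r^2}\big(J-(1-\alpha)B\big).$$
We call the unknowns \emph{admissible} if
\begin{equation}\label{adm}
|a|\lesssim1,\qquad|\alpha|+|\zeta|+|A|+|J|+\|\wht\lambda\|_{H^2_{\delta+1}}+\|\wht h\|_{H^1_{\delta+2}}\lesssim\ep.
\end{equation}

\paragraph{Construction of the map $F$}
We split $P(h,\tau)=L+R$, where
\begin{equation}\label{defL}
L=D\wht h-\frac A2\Db\Psi-e^{i\theta}\chi'(r)\left(\frac br-\frac{iJ}{r^2}\right).
\end{equation}
Given a small real function $f$ and a small complex function $g$, we solve
\begin{equation}\label{linear}
\Delta\lambda=-\mu-f,\qquad L=-p-g.
\end{equation}
The first equation yields $(\alpha,a,\wht\lambda)$, and the second then yields $(\zeta,A,J,\wht h)$. We define $F(f,g)=(Q,R)$. At a fixed point of $F$, \eqref{linear} becomes \eqref{csys}.

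\paragraph{The fixed point}
Sections \ref{sec:mom} and \ref{sec:lic} solve \eqref{linear} and show that $R$ and $Q$ are of size $\ep^2$, so that $F$ preserves a small ball. Moving the center $a$ translates profiles which are only in $L^2_{loc}$. This operation is continuous but not Lipschitz, and continuity is all that we use: in Section \ref{sec:fixed} we apply the Schauder--Tychonoff theorem in the weak topology.

\section{The momentum constraint}\label{sec:mom}

Here and below, the hypotheses of Theorem \ref{main} are in force and $\ep$ is small. We prove two propositions, one on $L$ and one on $R$.

\begin{prp}\label{linmom}
Let $|a|\lesssim1$ and $\|g\|\le\ep$. Define $\zeta\in\m C$ and $A,J\in\m R$ by
\begin{equation}\label{charges}
\pi\zeta=\int(p+g),\qquad
2\pi(A+iJ)=\int_1^2r\chi'\,dr\int_{\m S^1}\wht b\,d\theta-\int(\bar z-\bar a)(p+g).
\end{equation}
Then the equation $L=-p-g$ has a solution $\wht h$, and $|\zeta|+|A|+|J|+\|\wht h\|_{H^1_{\delta+2}}\lesssim\ep$.
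\end{prp}

\begin{prp}\label{estR}
For admissible unknowns, $\|R\|\lesssim\ep^2$.
\end{prp}

\subsection{Proof of Proposition \ref{linmom}}

The equation is $D\wht h=G$, with
\begin{equation}\label{defG}
G=\frac A2\Db\Psi+e^{i\theta}\chi'(r)\left(\frac br-\frac{iJ}{r^2}\right)-p-g.
\end{equation}
By \eqref{basic} and the density of $C_0^\infty$ we may integrate by parts, which gives $\int\Db\Psi=0$ and $\int\bar z\Db\Psi=-4\pi$. By \eqref{orth}, $\int be^{i\theta}d\theta=\pi\zeta$. Since also $\int b\,d\theta=\int\wht b\,d\theta$ and $\int\chi'dr=1$, we find
\begin{align*}
\int G&=\pi\zeta-\int(p+g),\\
\int(\bar z-\bar a)G&=-2\pi(A+iJ)+\int_1^2r\chi'\,dr\int_{\m S^1}\wht b\,d\theta-\int(\bar z-\bar a)(p+g).
\end{align*}
Both vanish by \eqref{charges}, so Corollary \ref{cauchy} allows us to take $\wht h=SG$. Finally \eqref{basic} gives $|\zeta|+|A|+|J|\lesssim\ep$, whence $\|G\|\lesssim\ep$ and $\|\wht h\|_{H^1_{\delta+2}}\lesssim\ep$. \qed

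\subsection{Proof of Proposition \ref{estR}}

We first compute $R$, assuming that $b$, $B$ and $\wht\lambda$ are smooth. In polar coordinates,
$$\Db v=e^{i\theta}\Big(\partial_r+\frac ir\partial_\theta\Big)v,\qquad
Dv=e^{-i\theta}\Big(\partial_r-\frac ir\partial_\theta\Big)v,\qquad
D(e^{2i\theta}v)=e^{i\theta}\Big(\partial_r+\frac2r-\frac ir\partial_\theta\Big)v.$$
This gives two identities. In the first, the terms containing $\partial_\theta\sigma$ and $\partial_r\lambda$ cancel. In the second, we use $P(h,0)=e^{-\lambda}D(e^\lambda h)$.
\begin{align*}
e^{-i\theta}P\big(-\tfrac12e^{2i\theta}\sigma,\sigma\big)
&=-\frac1r\partial_r(r\sigma)+\frac{i\sigma}r\partial_\theta\lambda\\
&=-\chi'\Big(\frac br+\frac{e^{-\lambda}B'}{r^2}\Big)+\frac{\chi e^{-\lambda}B'}{r^2}\Big(\partial_r\lambda+\frac1r\Big)+\frac{i\sigma}r\partial_\theta\wht\lambda,\\[4pt]
e^{-i\theta}P\big(ie^{2i\theta}\kappa,0\big)
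&=\frac{e^{-\lambda}}{r^2}\Big(i\partial_r+\frac1r\partial_\theta\Big)(r^2e^\lambda\kappa)\\
&=\frac{i\chi'e^{-\lambda}}{r^2}\big(J-(1-\alpha)B\big)-\frac{\chi e^{-\lambda}B'}{r^2}\,\frac{1-\alpha}r.
\end{align*}
The operator $P$ is linear in $(h,\tau)$. We multiply both identities by $e^{i\theta}$, add them to $P(\wht h,A\Psi)$ and subtract \eqref{defL}:
\begin{equation}\label{formR}
\begin{split}
R={}&\wht hD\lambda+\frac A2\Psi\Db\lambda+e^{i\theta}\frac{i\sigma}r\partial_\theta\wht\lambda
+e^{i\theta}\frac{\chi e^{-\lambda}B'}{r^2}\Big(\partial_r\lambda+\frac\alpha r\Big)\\
&+e^{i\theta}\frac{\chi'}{r^2}\Big(iJ(e^{-\lambda}-1)-e^{-\lambda}\big(B'+i(1-\alpha)B\big)\Big).
\end{split}
\end{equation}
Both sides pass to the limit as distributions when $(b,B,\wht\lambda)$ converges in $L^2\times W^{1,2}\times H^2_{\delta+1}$. Hence \eqref{formR} holds without the smoothness assumption.

To estimate it, put
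$$V=|\nabla\wht\lambda|+|\wht h|+|A\Psi|,\qquad W=\big(\ep+|b(\theta)|+|B'(\theta)|\big)\jx^{-1}.$$
Lemma \ref{product} and \eqref{adm} give
\begin{equation}\label{VW}
\|V^2\|+\|VW\|\lesssim\ep^2.
\end{equation}
For small $\ep$ we have $|\alpha|\le|\delta|/4$, so $e^{-\lambda}\lesssim\jx^{|\delta|/4}$ by \eqref{basic}. Therefore
\begin{equation}\label{pointwise}
|\sigma|+\frac{\chi e^{-\lambda}|B'|}{r^2}\lesssim W,\qquad|\nabla\lambda|\lesssim V+W,\qquad|\kappa|\lesssim\ep\jx^{-2+|\delta|/4}.
\end{equation}
For $r\ge2$ we have $\partial_r\lambda+\alpha/r=\partial_r\wht\lambda$. On the annulus $1\le r\le2$ we have $\partial_r\lambda+\alpha/r=\partial_r\wht\lambda+O(\ep)$ and $e^{-\lambda}=1+O(\ep)$. Thus
$$|R|\lesssim V^2+VW+\big(\ep^2+|B|+|B'|\big)\mathbf 1_{\{1\le r\le2\}},$$
and we conclude by \eqref{VW} and $\|B\|_{W^{1,2}}\lesssim\ep^2$. \qed

\section{The Lichnerowicz equation}\label{sec:lic}

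\begin{prp}\label{linlic}
Let $f$ be real with $\|f\|\le\ep^{3/2}$. Then $\Delta\lambda=-\mu-f$ has a solution $\lambda=-\alpha\ell_a+\wht\lambda$ with
\begin{equation}\label{mass}
2\pi\alpha=\int(\mu+f),\qquad2\pi\alpha a=\int z(\mu+f),
\end{equation}
and $\ep/8\pi\le\alpha\lesssim\ep$, $|a|\lesssim1$, $\|\wht\lambda\|_{H^2_{\delta+1}}\lesssim\ep$.
\end{prp}

\begin{proof}
By \eqref{basic}, the first integral in \eqref{mass} is $\ep/2+O(\ep^{3/2})$ and the second is $O(\ep)$. Apply Corollary \ref{poisson} to $q=\mu+f$.
\end{proof}

\begin{prp}\label{estQ}
For admissible unknowns, $\|Q\|\lesssim\ep^2$.
\end{prp}

\begin{proof}
When \eqref{ansatz} is inserted in $|h|^2-\tau^2/4$, the two terms $\sigma^2/4$ cancel, and there is no term in $\sigma\kappa$. What remains is
$$Q=-\sigma\Big(\operatorname{Re}(e^{-2i\theta}\wht h)+\frac{A\Psi}2\Big)+\big|ie^{2i\theta}\kappa+\wht h\big|^2-\frac{A^2\Psi^2}4.$$
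By \eqref{pointwise}, $|Q|\lesssim VW+V^2+\kappa^2$. The first two terms are bounded by \eqref{VW}. The third satisfies $\jx^{\delta+3}\kappa^2\lesssim\ep^2\jx^{-1-|\delta|/2}$, and $\jx^{-1-|\delta|/2}\in L^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:fixed}

Let $\q B$ be the set of pairs $(f,g)$, with $f$ real and $g$ complex, such that $\|f\|\le\ep^{3/2}$ and $\|g\|\le\ep^{3/2}$. It is a closed, bounded and convex subset of a separable Hilbert space. In the weak topology it is therefore compact and metrizable.

For $(f,g)\in\q B$, Proposition \ref{linlic} followed by Proposition \ref{linmom} defines admissible unknowns which solve \eqref{linear}. The constants in \eqref{adm} are uniform on $\q B$. By Propositions \ref{estR} and \ref{estQ}, the pair $F(f,g)=(Q,R)$ satisfies
\begin{equation}\label{quad}
\|Q\|+\|R\|\lesssim\ep^2.
\end{equation}
Hence $F(\q B)\subset\q B$ for small $\ep$. We prove the next lemma after completing the argument.

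\begin{lm}\label{continuity}
The map $F:\q B\to\q B$ is continuous for the weak topology.
\end{lm}

The Schauder--Tychonoff theorem \cite{Tyc} states that a continuous map from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a fixed point. So there is $(f,g)\in\q B$ with $f=Q$ and $g=R$, and the corresponding functions \eqref{ansatz} solve \eqref{csys}.

Set $c_1+ic_2=\alpha a$ and $\rho e^{i\eta}=\zeta$, and let $\wht H$ be the tensor associated with $\wht h$. The bounds on the remainders are contained in \eqref{adm}. By \eqref{quad} and \eqref{basic}, $f$ and $g$ contribute $O(\ep^2)$ to \eqref{mass} and \eqref{charges}. This gives the formulas for $\alpha$, $c_1$, $c_2$ and $\zeta$. The formula for $A$ follows from $\operatorname{Re}((\bar z-\bar a)p)=r\dot u.\partial_ru$. Finally, \eqref{charges} gives
$$J=-\frac1{2\pi}\int\operatorname{Im}(\bar zp)+\frac12\operatorname{Im}(\bar a\zeta)+O(\ep^2),$$
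where $\operatorname{Im}(\bar zp)=\dot u.(x_1\partial_2u-x_2\partial_1u)$ and $\operatorname{Im}(\bar a\zeta)=\frac\rho\alpha(c_1\sin\eta-c_2\cos\eta)$. Theorem \ref{main} follows. \qed

\begin{proof}[Proof of Lemma \ref{continuity}]
Let $(f_n,g_n)\rightharpoonup(f,g)$ in $\q B$, and mark with an index $n$ the objects built from $(f_n,g_n)$. The moments in \eqref{mass} and \eqref{charges} are bounded linear functionals, and $\alpha_n\ge\ep/8\pi$. Hence
$$(\alpha_n,a_n,\zeta_n,A_n,J_n)\to(\alpha,a,\zeta,A,J).$$
Translations act continuously on $L^2$. So $\alpha_n\Delta\ell_{a_n}-\mu-f_n$ and the functions $G_n$ of \eqref{defG} converge weakly in $H^0_{\delta+3}$ to $\alpha\Delta\ell_a-\mu-f$ and $G$. Applying the bounded linear maps $\Delta^{-1}$ and $S$, we get $\wht\lambda_n\rightharpoonup\wht\lambda$ in $H^2_{\delta+1}$ and $\wht h_n\rightharpoonup\wht h$ in $H^1_{\delta+2}$.

By the Rellich--Kondrachov theorem and, again, the continuity of translations, $\lambda_n\to\lambda$ locally uniformly and
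$$(\nabla\lambda_n,h_n,\tau_n)\to(\nabla\lambda,h,\tau)\quad\text{in }L^2_{loc}.$$
Products of two such sequences converge in $L^1_{loc}$. Thus $Q_n=|h_n|^2-\frac14\tau_n^2$ and
$$R_n=Dh_n+h_nD\lambda_n-\tfrac12\Db\tau_n+\tfrac12\tau_n\Db\lambda_n+p+g_n$$
converge as distributions to $Q$ and $R$. Being bounded in $H^0_{\delta+3}$, they converge weakly in that space.
\end{proof}

\begin{rk}\label{rk:forced}
The position of the center is forced. Take any solution of the form \eqref{ansatz} with admissible unknowns. Then $\Delta\wht\lambda=\alpha\Delta\ell_a-\mu-Q$ has zero integral against $z$, so Proposition \ref{estQ} gives
$$2\pi\alpha a=\int z\mu+O(\ep^2).$$
If Theorem \ref{main} held with the pole at $a=c_1+ic_2=O(\ep)$, its estimates would make the unknowns admissible, and we would get $\int z\mu=O(\ep^2)$. This fails for $\dot u=0$, $\omega=0$ and $\gamma$ a small multiple of a fixed bump function radial about $z=1$, since then $\int z\mu=\ep/2$. Likewise $\int D\wht h=\int\bar zD\wht h=0$, so every such solution satisfies \eqref{charges} with $g=R$. The formulas for $A$ and $J$ are therefore forced as well.
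\end{rk}

\end{document}
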